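\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\sig}{\Sigma}

\begin{document}
\title[The first Steklov eigenvalue and a dimension count]
{The first Steklov eigenvalue, harmonic conjugates, and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fraser--Schoen inequality $\sigma_1L(\p\sig)\leq 2(\gamma+k)\pi$ for the first nonzero Steklov eigenvalue of an oriented surface of genus $\gamma$ with $k$ boundary components. Using the harmonic conjugates of Hersch, Payne, and Schiffer, we show that a trigonometric polynomial on the boundary with frequencies below $\sigma_1$ is determined by its mean and $2\gamma+k-1$ periods. Comparing dimensions gives the inequality. The proof needs no conformal map to the disk, no Hodge decomposition, and no optimization over boundary lengths. The same count shows that the inequality is strict in every genus when $k\geq 2$.
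\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Steklov problem on a compact oriented surface $\sig$, which asks for the numbers $\sigma$ such that some nonzero harmonic function satisfies $\p u/\p\nu=\sigma u$ along $\p\sig$. These numbers form a sequence $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$. Weinstock \cite{W} proved in 1954 that $\sigma_1L(\p\sig)\leq 2\pi$ when $\sig$ is simply connected, where $L$ denotes length. For genus $\gamma$ and $k$ boundary components, Fraser and Schoen \cite[Theorem 2.3]{FS} obtained
\begin{equation}\label{eq:fs}
   \sigma_1L(\p\sig)\leq 2(\gamma+k)\pi .
\end{equation}
Their proof rests on the theorem of Ahlfors \cite{A} and Gabard \cite{G} that $\sig$ is a branched cover of the disk of degree at most $\gamma+k$. The covering map is balanced by a M\"obius transformation and then used as a test function. Girouard and Polterovich \cite{GP} used the same covering to bound all the eigenvalues.

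A second route to \eqref{eq:fs} begins with Hersch, Payne, and Schiffer \cite{HPS}, who estimated the eigenvalues of plane domains by testing with a harmonic function and its conjugate together. Yang and Yu \cite{YY} carried this to oriented manifolds of any topology and dimension by means of the Hodge--Morrey decomposition, and so compared Steklov eigenvalues with eigenvalues of the Laplacian of the boundary. Karpukhin \cite[Section 4]{Ka} then maximized the relevant boundary eigenvalue over all ways of dividing the total length among $k$ circles. He described the maximizers, proved their existence by compactness and induction on $k$, and deduced that $\sigma_pL(\p\sig)\leq 2(\gamma+k+p-1)\pi$ for all $p\geq1$. This is the most elementary earlier proof of \eqref{eq:fs} known to us.

Here we shorten the second route to one integration by parts and one comparison of dimensions. The main simplification is to count the Fourier modes of the boundary whose frequency is \emph{strictly below $\sigma_1$ itself}. A boundary curve of length $L_j$ carries exactly $2\lceil\sigma_1L_j/2\pi\rceil-1$ of them, and Green's formula shows that there are at most $2\gamma+k$ in all. Thus (Theorem \ref{theorem:main})
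\[
   \sum_{j=1}^k\Big\lceil\frac{\sigma_1L_j}{2\pi}\Big\rceil\leq\gamma+k ,
\]
where $\lceil x\rceil$ is the least integer $\geq x$. Erasing the brackets gives \eqref{eq:fs}, so there is no extremal problem left to solve. The use of conjugates in Lemma \ref{lemma:conjugate} is the idea of \cite{HPS}. Paying for a conjugate with as many linear conditions as the first Betti number is the idea of \cite{YY}, and the displayed inequality is equivalent to a special case of the theorem proved there. Our contribution is the count in this form, its direct proof, and the treatment of equality that it allows.

Equality is the subject of Section \ref{section:equality}. Fraser and Schoen \cite[Theorem 2.5]{FS} showed, by a study of nodal sets, that \eqref{eq:fs} is strict for $\gamma=0$ and $k\geq2$. Strictness for $k$ large compared with $\gamma$ follows from a bound of Kokarev \cite{Ko} which does not involve $k$. In Theorem \ref{theorem:strict} we obtain it for all $\gamma$ and all $k\geq 2$ from the maximum principle. We have not found this statement in the literature. None of the results cited above is used in our proofs.

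\section{Dirichlet-to-Neumann map and harmonic conjugates}\label{section:dn}

Let $\sig$ be a smooth compact connected oriented Riemannian surface of genus $\gamma$. (Orientability is implicit in \cite{FS}, where $\sig$ is treated as a Riemann surface.) Let $\Gamma_1,\ldots,\Gamma_k$ be its boundary curves, $k\geq1$, and let $L_1,\ldots,L_k$ be their lengths. We write $\nu$ for the outward unit conormal and $s$ for arclength on each $\Gamma_j$, directed so that $(\nu,\p_s)$ is a positive frame. A prime denotes $d/ds$, and
\[
   \|u\|^2=\int_{\p\sig}u^2\,ds,\qquad E(u)=\int_\sig|\nabla u|^2\,da .
\]

A real function $u\in C^\infty(\p\sig)$ and its harmonic extension to $\sig$ will be denoted by the same letter. The Steklov eigenvalues are those of the Dirichlet-to-Neumann map $u\mapsto\p u/\p\nu$. All that we need to know about $\sigma_1$ is that it is positive and that, by its variational characterization,
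\begin{equation}\label{eq:rayleigh}
   \sigma_1\|u\|^2\leq E(u)\qquad\text{whenever}\quad\int_{\p\sig}u\,ds=0 .
\end{equation}

Since $u$ is harmonic, the $1$-form $*du$ is closed. A \emph{conjugate} of $u$ is a function $v$ on $\sig$ with $dv=*du$. This is the Cauchy--Riemann system for $u+iv$, and it says that $\nabla v$ is $\nabla u$ turned through a positive right angle. Hence $v$ is harmonic,
\begin{equation}\label{eq:cr}
   E(v)=E(u),\qquad\text{and}\qquad \frac{\p v}{\p\nu}=-u'\quad\text{on }\p\sig .
\end{equation}
The surface deformation retracts onto a bouquet of $b=2\gamma+k-1$ loops $c_1,\ldots,c_b$, so a conjugate exists exactly when $*du$ has integral zero over each of them. We collect these periods and the boundary integral of $u$ into a linear map $P:C^\infty(\p\sig)\to\mathbb{R}^{2\gamma+k}$,
\[
   P(u)=\Big(\int_{\p\sig}u\,ds,\ \int_{c_1}*du,\ \ldots,\ \int_{c_b}*du\Big).
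\]
On the kernel of $P$, Wirtinger's inequality holds with constant $\sigma_1$.

\begin{lemma}\label{lemma:conjugate}
Suppose that $P(u)=0$, and let $v$ be the conjugate of $u$ with $\int_{\p\sig}v\,ds=0$. Then
\[
   \|u'\|^2-\sigma_1^2\|u\|^2\ \geq\ \|u'+\sigma_1v\|^2\ \geq\ 0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rayleigh}, \eqref{eq:cr}, and Green's formula,
\[
   \sigma_1\big(\|u\|^2+\|v\|^2\big)\leq E(u)+E(v)=2E(v)=-2\int_{\p\sig}vu'\,ds .
\]
Multiply by $\sigma_1$, add $\|u'\|^2$ to both sides, and complete the square.
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{theorem:main}
Let $\sig$ be a compact connected oriented Riemannian surface of genus $\gamma$ whose boundary curves have lengths $L_1,\ldots,L_k$, and put $n_j=\lceil\sigma_1L_j/2\pi\rceil$. Then $n_1+\cdots+n_k\leq\gamma+k$. In particular,
\[
   \sigma_1L(\p\sig)\leq 2(\gamma+k)\pi .
\]
\end{theorem}

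\begin{proof}
On $\Gamma_j$ take the $2n_j-1$ functions
\[
   1,\qquad \cos\frac{2\pi ms}{L_j},\qquad \sin\frac{2\pi ms}{L_j}\qquad(1\leq m\leq n_j-1),
\]
and extend them by zero to the other boundary curves. Let $V$ be the span of all these functions for $j=1,\ldots,k$. They are mutually orthogonal, so are their derivatives, and every frequency $2\pi m/L_j$ is less than $\sigma_1$. Therefore
\begin{equation}\label{eq:low}
   \|u'\|<\sigma_1\|u\|\qquad\text{for all nonzero } u\in V .
\end{equation}
By Lemma \ref{lemma:conjugate}, the map $P:V\to\mathbb{R}^{2\gamma+k}$ is injective. Hence
\[
   \sum_{j=1}^k(2n_j-1)=\dim V\leq 2\gamma+k ,
\]
which says that $\sum n_j\leq\gamma+k$. Finally, $\sigma_1L(\p\sig)=\sum\sigma_1L_j\leq2\pi\sum n_j$.
\end{proof}

\section{Surfaces attaining the bound}\label{section:equality}

The proof of \eqref{eq:fs} is complete, and we turn to the case of equality. There the space $V$ is as large as possible, and this produces holomorphic functions with prescribed boundary values.

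\begin{lemma}\label{lemma:equality}
Suppose that $\sigma_1L(\p\sig)=2(\gamma+k)\pi$. Then for each $j$ there is a holomorphic function $f_j$ on $\sig$, smooth up to the boundary, which equals $e^{i\sigma_1s}$ on $\Gamma_j$ and vanishes on the other boundary curves.
\end{lemma}

\begin{proof}
Equality in the proof of Theorem \ref{theorem:main} forces $\sigma_1L_j=2\pi n_j$ for every $j$, and $\dim V=2\gamma+k$. By the first fact we may define a smooth function $u_0$ to be $\cos\sigma_1s$ on $\Gamma_j$ and zero on the rest of $\p\sig$. By the second, $P$ maps $V$ onto $\mathbb{R}^{2\gamma+k}$, so there is $w\in V$ such that $u=u_0+w$ satisfies $P(u)=0$.

Now $u_0$ is orthogonal to $w$, the derivative $u_0'$ is orthogonal to $w'$, and $\|u_0'\|=\sigma_1\|u_0\|$. Thus Lemma \ref{lemma:conjugate} reads
\[
   \|w'\|^2-\sigma_1^2\|w\|^2\geq\|u'+\sigma_1v\|^2 .
\]
In view of \eqref{eq:low} we must have $w=0$, and then $v=-u_0'/\sigma_1$ on $\p\sig$. The function $f_j=u+iv$ has the required boundary values.
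\end{proof}

\begin{theorem}\label{theorem:strict}
Let $\sig$ be a compact connected oriented Riemannian surface of any genus $\gamma$ with $k\geq2$ boundary components. Then
\[
   \sigma_1L(\p\sig)<2(\gamma+k)\pi .
\]
\end{theorem}

\begin{proof}
If equality holds, take $f_1$ and $f_2$ from Lemma \ref{lemma:equality}. The holomorphic function $f_1f_2$ vanishes on all of $\p\sig$, and hence on $\sig$ by the maximum principle. Since $\sig$ is connected, one of the factors is identically zero. This is impossible, because $|f_j|=1$ on $\Gamma_j$.
\end{proof}

\begin{remark}
If $k=1$ and equality holds, then by Lemma \ref{lemma:equality} and the argument principle $f_1$ is a proper holomorphic map to the unit disk of degree $\gamma+1$ which multiplies boundary arclength by the constant $\sigma_1$. For $\gamma=0$ it is a conformal equivalence, and we recover Weinstock's description of the extremal surfaces. We do not decide whether equality can occur when $k=1$ and $\gamma\geq1$.
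\end{remark}

\begin{remark}
The same proofs apply to $\sigma_p$ for any $p\geq 1$. Let $\phi_1,\ldots,\phi_{p-1}$ be orthonormal eigenfunctions for $\sigma_1,\ldots,\sigma_{p-1}$, and append to $P(u)$ the $2(p-1)$ numbers $\int_{\p\sig}u\phi_l\,ds$ and $\int_{\p\sig}u'\phi_l\,ds$. If $v$ is a conjugate of $u$, then Green's formula and \eqref{eq:cr} give
\[
   \sigma_l\int_{\p\sig}v\phi_l\,ds=-\int_{\p\sig}u'\phi_l\,ds .
\]
So when $P(u)=0$, both $u$ and its normalized conjugate are orthogonal to $1,\phi_1,\ldots,\phi_{p-1}$, and they satisfy \eqref{eq:rayleigh} with $\sigma_p$ in place of $\sigma_1$. The target of $P$ now has dimension $2(\gamma+p-1)+k$, and nothing else changes. We obtain Karpukhin's inequality $\sigma_pL(\p\sig)\leq2(\gamma+k+p-1)\pi$, and we see that it too is strict whenever $k\geq2$.
\end{remark}

\end{document}
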